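\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\media}{\mathfrak{M}}
\newcommand{\cone}{\mathfrak{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Metric properties of entropy-transport costs\\ beyond the logarithmic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The marginal perspective cost $H$ of an Optimal Entropy-Transport problem is built from an entropy function $F$ and a cost function $c$. I study when $\sqrt H$ is a metric on the cone over a metric space $(X,d)$. The main result concerns the entropies with $F''(1)=1$ and $sF''(s)$ increasing: if $\sqrt H$ is a metric when $X$ is a single point, then it is a metric for every $X$, both for the Hellinger-Kantorovich cost $c=-\ln\cos^2(d\wedge\frac\pi2)$ and for $c=d^2$. Without the monotonicity assumption this is false. I then characterize the smooth entropies that give a metric together with all their recentrings: they are the superlinear ones whose Legendre conjugate has increasing Schwarzian derivative. For the power like entropies $U_p$, a cost gives a metric for every $p\geq1$ if and only if $\arccos e^{-c/2}$ is a metric on $X$. This extends a theorem of De Ponti on the quadratic cost, whose proof requires $p\leq 3$, to the whole range of $p$ and to the largest class of costs possible on that range.
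\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{et} $\Gamma_0(\R_+)$ be the class of \textit{entropy functions}, that is, of convex and lower semicontinuous functions $F:[0,+\infty)\to[0,+\infty]$ with $F(1)=0$. Given $F\in\Gamma_0(\R_+)$ and a number $c\geq 0$, the \textit{marginal perspective function} $H_c:[0,+\infty)^2\to[0,+\infty]$ is the lower semicontinuous envelope of
\begin{equation}\label{primal}
\tilde H_c(r,t):=\inf_{\theta>0}\Big\{rF\Big(\frac\theta r\Big)+tF\Big(\frac\theta t\Big)+\theta c\Big\},\qquad r,t>0,
\end{equation}
and $H_\infty(r,t):=F(0)(r+t)$. By a \textit{cost} on a set $X$ I mean a symmetric function $c:X\times X\to[0,+\infty]$ that vanishes exactly on the diagonal. It induces the \textit{marginal perspective cost}
\begin{equation}
H(x_1,r_1;x_2,r_2):=H_{c(x_1,x_2)}(r_1,r_2).
\end{equation}
The cone $\cone$ over $X$ is obtained from $X\times[0,+\infty)$ by collapsing $X\times\{0\}$ to a point. The function $H$ was introduced by Liero, Mielke and Savar\'e \cite{LMS} in the theory of Optimal Entropy-Transport problems. When a power of $H$ is a metric on $\cone$, the same power of the Entropy-Transport functional is a metric between measures of arbitrary mass.

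The basic examples are the power like entropies
\begin{equation}
U_p(s):=\frac{s^p-p(s-1)-1}{p(p-1)},\qquad U_1(s):=s\ln s-s+1,\qquad U_0(s):=s-1-\ln s.
\end{equation}
For the logarithmic entropy $U_1$ one has $H_c(r,t)=r+t-2\sqrt{rt}\,e^{-c/2}$. Hence $\sqrt H$ is a cone metric in the classical sense when $c=\ell(d)$, where $d$ is a metric on $X$ and
\begin{equation}
\ell(d):=\begin{cases}-\ln\cos^2 d&\text{if } d<\frac\pi2,\\ +\infty&\text{otherwise.}\end{cases}
\end{equation}
This choice leads to the Hellinger-Kantorovich distance \cite{LMS}, \cite{CPSV}, \cite{KMV}. The quadratic cost is a particular case, because $d^2=\ell(d')$ for the metric $d'=\arccos e^{-d^2/2}$.

The closest earlier work is that of De Ponti \cite{DP}, who considered $F=U_p$ and $c=d^2$. The arXiv version of \cite{DP} states that $\sqrt H$ is a metric on $\cone$ for every $p\geq1$, and this range is repeated in the survey \cite{SPV}. The proof rests on the concavity of
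$$f_p(d)=\arccos\Big[\Big(1-(p-1)\frac{d^2}{2}\Big)_+^{\frac p{p-1}}\Big].$$
However $f_p(d)^2=pd^2+\frac{p(p-3)}{12}d^4+O(d^6)$, so $f_p$ is not even subadditive when $p>3$. Accordingly, De Ponti and Mondino \cite{DM} quote the result for $1<p\leq3$, and for all $p>1$ only with the linear cost $c=d$. In the costless case, the metric property of $\sqrt{H_0}$ for $U_p$, $p\geq 1$, goes back to \"Osterreicher \cite{Ost}; see also \cite{OV}, \cite{DP}.

In this paper I use an argument that needs no explicit formula for $H$. Call $F\in\Gamma_0(\R_+)$ \textit{regular} if it is of class $C^2$ on $(0,+\infty)$, with $F''>0$ and $F''(1)=1$; the last condition is only a normalization. The main theorem (Theorem \ref{main}) says that, for a regular entropy such that $sF''(s)$ is increasing,
$$\sqrt{H_0}\ \text{is a metric on }[0,+\infty)\quad\iff\quad\sqrt H\ \text{is a metric on }\cone\text{ for }c=\ell(d)\text{ and every }(X,d).$$
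In particular, for every $p>1$, the function
\begin{equation}\label{explicit}
H(x_1,r;x_2,t)=\frac2p\Big[\media_1(r,t)-\media_{1-p}(r,t)\Big(1+(p-1)\ln\cos\big(d(x_1,x_2)\wedge\tfrac\pi2\big)\Big)_+^{\frac p{p-1}}\Big]
\end{equation}
is the square of a metric on $\cone$, where $\media_q(r,t)=(\frac{r^q+t^q}{2})^{1/q}$ is the power mean. The quadratic case follows for all $p\geq1$. Corollary \ref{power} determines the costs that work for all $p\geq 1$ at once and, for each $p$, all the pairs $(k,a)$ such that $c=d^k$ always makes $H^a$ a metric.

It is natural to ask whether the costless triangle inequality implies the one with quadratic cost for every superlinear entropy. The answer is negative, even if $F$ is analytic and $\sqrt{H_0}$ is the Hellinger distance (Example \ref{ex:analytic}). A characterization becomes possible if no special role is given to the point $s=1$. For $\lambda>0$, the \textit{recentring} of a regular entropy $F$ at $\lambda$ is the regular entropy
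\begin{equation}\label{recentring}
F_\lambda(s):=\frac{F(\lambda s)-F(\lambda)-\lambda F'(\lambda)(s-1)}{\lambda^2F''(\lambda)}.
\end{equation}
The power like entropies satisfy $F_\lambda=F$. Theorem \ref{char} shows, for $F$ of class $C^4$, that all the $F_\lambda$ give a metric on the cone (with $c=\ell(d)$, or equivalently with $c=d^2$) if and only if $F$ is superlinear and
\begin{equation}\label{Sigma}
\Sigma_F(s):=\frac{2sF'''(s)+3F''(s)}{s^2F''(s)^3}
\end{equation}
is decreasing.

For a single entropy, such as $U_p$ with a fixed $p>1$, I do not obtain a closed-form description of all the costs that give a metric. I give an exact but implicit criterion (Proposition \ref{criterion}), and I show that $\ell(d)=d^2+\frac16d^4+O(d^6)$ cannot be improved at the fourth order for any regular entropy (Proposition \ref{sharp}).

The paper has the following structure. Section II collects the facts on entropy functions and their conjugates that are needed later. Section III treats the costless case and lists some examples. In Section IV the triangle inequality is translated in terms of dual variables, and Section V recalls how to pass from the cone to measures. Section VI contains the counterexamples, the main theorem and its consequences.

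The words increasing and decreasing are always meant in the weak sense.

\section{Entropy functions}

Let $F$ be a regular entropy. I put
$$F'_0:=\lim_{s\downarrow0}F'(s)\in[-\infty,0),\qquad F'_\infty:=\lim_{s\to\infty}F'(s)\in(0,+\infty],\qquad m(s):=sF''(s),$$
and I say that $F$ is superlinear if $F'_\infty=+\infty$. In place of the Legendre conjugate $F^*$ it is convenient to use the increasing concave function
\begin{equation}
E(u):=-F^*(-u)=\inf_{s\geq0}\{F(s)+us\}.
\end{equation}
For $u$ in the interval $J:=(-F'_\infty,-F'_0)$ the infimum is attained at $\sigma(u):=(F')^{-1}(-u)$, and
\begin{equation}\label{sigma}
E'=\sigma,\qquad(\ln\sigma)'=-\frac1{m(\sigma)},\qquad E(0)=0,\qquad\sigma(0)=1.
\end{equation}
For $u<-F'_\infty$ one has $E(u)=-\infty$. For $u\geq-F'_0$, including $u=+\infty$, I have $E(u)=F(0)$ and I put $\sigma(u):=0$.

If $F$ is superlinear, $E$ is of class $C^1$ on $\R$ and maps $J$ diffeomorphically onto $K:=(-\infty,F(0))$. I denote by $G:K\to J$ the inverse map and I set $S:=\sigma\circ G$, $\Phi:=e^{-G}$, so that
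\begin{equation}\label{SPhi}
G'=\frac1S,\qquad S'=-\frac1{m(S)},\qquad\Phi'=-\frac\Phi S,\qquad S(0)=\Phi(0)=1.
\end{equation}
For $F=U_1$ one finds $E(u)=1-e^{-u}$ and $S(\psi)=\Phi(\psi)=1-\psi$.

Let $R(s)=sF(1/s)$ be the reverse entropy. By \cite[Lemma 5.3]{LMS}, for finite $c$ the value $H_c(r,t)$ is the supremum of $r\psi_1+t\psi_2$ under the constraint $R^*(\psi_1)+R^*(\psi_2)\leq c$, and $H_c=\tilde H_c$ in the interior of the domain. Since $R^*(\psi)\leq u$ is equivalent to $\psi\leq E(u)$, this reads
\begin{equation}\label{dual0}
H_c(r,t)=\sup\{rE(u)+tE(v):\ u+v\leq c,\ E(u),E(v)>-\infty\}.
\end{equation}
In the superlinear case it becomes
\begin{equation}\label{dual}
H_c(r,t)=\sup_{u\in\R}\{rE(u)+tE(c-u)\}=\sup\{r\psi_1+t\psi_2:\ \psi_i\in K,\ G(\psi_1)+G(\psi_2)\leq c\}.
\end{equation}
If $F(0)<+\infty$, formula \eqref{dual} is also valid for $c=+\infty$.

The monotonicity of $m$ enters the proof of the main theorem only through the next lemma.

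\begin{lemma}\label{comparison}
Let $F$ be regular and let $m$ be increasing. Then $F$ is superlinear, $F(0)\leq1$, and:
\begin{itemize}
\item[(i)] $S$ is concave on $K$ and $S\leq\Phi$;
\item[(ii)] $\Phi$ is concave on $[0,F(0))$;
\item[(iii)] for $u,v\geq0$ one has $E(u+v)\leq E(v)+\sigma(v)E(u)$ and $-\sigma(v)E(-v)\leq E(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $F''(s)\geq1/s$ for $s\geq1$, $F$ is superlinear. By \eqref{sigma}, the function $\ln\sigma:\R\to[-\infty,+\infty)$ is concave, with value $0$ and slope $-1$ at the origin. Thus $\sigma(u)\leq e^{-u}$, which gives $S\leq\Phi$ and $F(0)=\int_0^\infty\sigma\leq1$. The function $S$ is decreasing, hence so is $S'=-1/m(S)$. This proves (i).

On $[0,F(0))$ one has $S\leq1$, so that $m(S)\leq1$. By \eqref{SPhi},
$$\big(\ln(-\Phi')\big)'=\frac1S\Big(\frac1{m(S)}-1\Big)\geq0,$$
and (ii) follows.

Finally, for $v,w\geq0$ the concavity of $\ln\sigma$ gives $\sigma(v+w)\leq\sigma(v)\sigma(w)$ and $\sigma(v)\sigma(-w)\leq\sigma(v-w)$. To obtain (iii), integrate the first inequality over $w\in[0,u]$ and the second over $w\in[0,v]$.
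\end{proof}

Suppose now that $F$ is of class $C^3$. The function in \eqref{Sigma} can be written as $\Sigma_F=(2sm'+m)/m^3$. The Schwarzian derivative of $F^*$ at the point $F'(s)$ equals $-\frac12\Sigma_F(s)$, so $\Sigma_F$ is decreasing exactly when this Schwarzian derivative is increasing. From \eqref{recentring} one gets
\begin{equation}\label{covariance}
F_\lambda'(s)=\frac{F'(\lambda s)-F'(\lambda)}{m(\lambda)},\qquad\Sigma_{F_\lambda}(s)=m(\lambda)^2\,\Sigma_F(\lambda s).
\end{equation}

\begin{lemma}\label{schwarz}
Let $F$ be regular and of class $C^3$, and put $V:=\frac14\Sigma_F\circ\sigma$.
\begin{itemize}
\item[(i)] The function $Y:=E/\sqrt\sigma$ satisfies $Y''=VY$ on $J$, with $Y(0)=0$, $Y'(0)=1$.
\item[(ii)] If $F$ is superlinear and $\Sigma_F$ is decreasing, then $m$ is increasing.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y:=\sigma^{-1/2}$ and $z:=y'/y$. By \eqref{sigma},
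\begin{equation}\label{riccati}
z=\frac1{2m(\sigma)}>0,\qquad z'=\frac{\sigma m'(\sigma)}{2m(\sigma)^3}=V-z^2,
\end{equation}
so that $y''=Vy$. Since $Y=Ey$ and $E'=y^{-2}$, I get $Y'=1/y+Ey'$ and $Y''=Ey''$. This proves (i).

In case (ii), $V$ is increasing and $J$ is unbounded from below. Suppose that $m'(\sigma(u_0))<0$ for some $u_0\in J$, that is, $z(u_0)^2>V(u_0)$. The function $\zeta(\tau):=z(u_0-\tau)$ is defined for all $\tau\geq0$ and satisfies $\zeta'\geq\zeta^2-V(u_0)$. It is therefore increasing, and $\zeta'\geq\epsilon\zeta^2$ with $\epsilon:=\min\{1,1-V(u_0)/z(u_0)^2\}>0$. This forces $\zeta$ to blow up in finite time, a contradiction.
\end{proof}

\section{Costless marginal perspective}

\subsection{Divergences and triangle inequality}
The function $H_0$ is symmetric, convex and positively $1$-homogeneous, and it vanishes on the diagonal. Following Kafka, \"Osterreicher and Vincze \cite{Kafka} (see also \cite{DP}), I compare it with the Hellinger distance through the ratio
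$$\kappa(x):=\frac{H_0(1,x)}{(\sqrt x-1)^2},\qquad x>1.$$
For $0<r<s<t$ one has
\begin{equation}\label{kafka}
\sqrt{H_0(r,s)}+\sqrt{H_0(s,t)}-\sqrt{H_0(r,t)}
=\Big(\sqrt{\kappa(\tfrac sr)}-\sqrt{\kappa(\tfrac tr)}\Big)(\sqrt s-\sqrt r)+\Big(\sqrt{\kappa(\tfrac ts)}-\sqrt{\kappa(\tfrac tr)}\Big)(\sqrt t-\sqrt s).
\end{equation}
If $\kappa$ is decreasing, then $\sqrt{H_0}$ satisfies the triangle inequality on $[0,+\infty)$. Indeed \eqref{kafka} is nonnegative, the case $r=0$ follows by continuity along segments, and the case in which $s$ is not between $r$ and $t$ follows from convexity. If instead $\kappa$ is strictly increasing on some interval $(1,1+\delta)$, the triangle inequality fails.

\begin{theorem}\label{costless}
Let $F$ be regular, superlinear and of class $C^3$.
\begin{itemize}
\item[(i)] If $\Sigma_F$ is decreasing, then $\sqrt{H_0}$ is a metric on $[0,+\infty)$.
\item[(ii)] If $F$ is of class $C^4$ and $\Sigma_F'(1)>0$, then $\sqrt{H_0}$ does not satisfy the triangle inequality.
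\end{itemize}
\end{theorem}
\begin{proof}
Let $f(x):=H_0(1,x)=\sup_u\{xE(u)+E(-u)\}$ for $x>1$. The supremum is attained at the unique $u=u(x)\in(0,-F_0')$ such that $x\sigma(u)=\sigma(-u)$. Moreover $f(x)>0$, $f'(x)=E(u)$, and $u(x)\to0$ as $x\downarrow1$. Put $Y_+(u):=Y(u)$ and $Y_-(u):=-Y(-u)$, two positive functions on $(0,-F_0')$. The derivative $\kappa'(x)$ has the sign of
$$(x-\sqrt x)f'(x)-f(x)=-\sqrt x\,E(u)-E(-u)=\sqrt{\sigma(-u)}\,\big(Y_-(u)-Y_+(u)\big).$$
I compare $Y_+$ and $Y_-$ by Sturm's argument. By Lemma \ref{schwarz}(i), $Y_+/Y_-\to1$ as $u\downarrow0$, and
$$\Big(\frac{Y_+}{Y_-}\Big)'(u)=\frac1{Y_-(u)^2}\int_0^u\big(V(w)-V(-w)\big)Y_+(w)Y_-(w)\,dw.$$
In case (i), $V$ is increasing, so $Y_+\geq Y_-$ and $\kappa$ is decreasing. Also, $H_0(0,t)=F(0)t$ is positive for $t>0$, and it is finite by Lemmas \ref{comparison} and \ref{schwarz}. Hence $\sqrt{H_0}$ is a metric. In case (ii), $V'(0)<0$, so $Y_+<Y_-$ for small $u>0$ and $\kappa$ is strictly increasing near $1$.
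\end{proof}

\subsection{Examples}
The following regular entropies are superlinear and have a decreasing $\Sigma_F$.

\begin{example}\label{ex:power}(Power like entropies)
For $F=U_p$ one has $m(s)=s^{p-1}$ and $\Sigma_F(s)=(2p-1)s^{2-2p}$. Both conditions hold when $p\geq1$, and Theorem \ref{costless} gives back the result of \cite{Ost}.
\end{example}

\begin{example}(Variable exponent)
Let $p(s):=2+sF'''(s)/F''(s)$, so that $sm'/m=p(s)-1$ and $\Sigma_F=(2p(s)-1)/m^2$. Both conditions hold if $p(s)$ is decreasing and $p(s)\geq1$. This covers $F''(s)=s^{q-2}\big(\frac2{1+s}\big)^b$ for $0\leq b\leq q-1$. The choice $q=2$, $b=1$ gives $F(s)=2(1+s)\ln\frac{1+s}2-2(s-1)$.
\end{example}

\begin{example}(Mixtures)
Let $F$ be a convex combination of entropies $U_p$ with $p\in[1,2]$. Denoting by a dot the derivative with respect to $\ln s$, one has $0\leq\ddot m\leq\dot m$, and therefore
$$\dot\Sigma_F=\frac{2m(\ddot m-\dot m)-6\dot m^2}{m^4}\leq0.$$
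\end{example}

\section{Marginal perspective cost}

\subsection{The function $H$ on the cone}
The first part of the next lemma is essentially contained in \cite{DP}.

\begin{lemma}\label{basic}
Let $F$ be regular and let $c$ be a cost on a set $X$.
\begin{itemize}
\item[(i)] If $F$ is superlinear and $F(0)<+\infty$, then $H$ is a finite symmetric function on $\cone\times\cone$ that vanishes exactly on the diagonal.
\item[(ii)] If $X$ has at least two points and $H$ is well defined on $\cone\times\cone$, then $F'_\infty\geq-F'_0$.
\end{itemize}
\end{lemma}
\begin{proof}
In case (i), formula \eqref{dual} shows that $H_c(r,t)\leq F(0)(r+t)$ and that $H_c(0,t)=F(0)t$ for every $c$. It also gives $H_c(r,t)\geq(r+t)E(c/2)$, which is positive if $c>0$ and $r+t>0$. Finally $H_0(r,r)=0$, while $H_0(r,t)>0$ for $r\neq t$ because $rE(u)+tE(-u)$ has derivative $r-t$ at $u=0$.

If $F'_\infty<-F'_0$, then \eqref{dual0} gives $H_c(0,1)=E(F'_\infty+c)>E(F'_\infty)=H_0(0,1)$ for every $c>0$. Thus $H(x_1,0;x_2,1)$ depends on $x_1$, which proves (ii).
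\end{proof}

\subsection{A dual form of the triangle inequality}
I say that $(c_{12},c_{23},c_{13})\in[0,+\infty]^3$ is a \textit{triangular triple} if
$$\sqrt{H_{c_{13}}(r,t)}\leq\sqrt{H_{c_{12}}(r,s)}+\sqrt{H_{c_{23}}(s,t)}\qquad\text{for all }r,s,t\geq0.$$
Throughout, $\alpha,\beta$ are positive numbers with $\alpha+\beta=1$. As in \cite{DP}, roots are removed by means of the elementary identity
\begin{equation}\label{weights}
\big(a^{1/k}+b^{1/k}\big)^k=\inf_{\alpha,\beta}\big\{\alpha^{1-k}a+\beta^{1-k}b\big\},\qquad a,b\geq0,\ k\geq1.
\end{equation}
The following criterion is modelled on the dual proof of the triangle inequality for the Wasserstein distance and on the Hopf-Lax formula of \cite{LMS} for the logarithmic entropy.

\begin{proposition}\label{criterion}
Let $F$ be regular and superlinear, with $F(0)<+\infty$. The triple $(c_{12},c_{23},c_{13})$ is triangular if and only if
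\begin{equation}\label{Delta}
\Delta:=\frac1\alpha E\big(c_{12}-G(\alpha\psi_1)\big)+\frac1\beta E\big(c_{23}-G(\beta\psi_3)\big)\geq0
\end{equation}
for all $\alpha,\beta$ and all $\psi_1,\psi_3\in K$ such that $G(\psi_1)+G(\psi_3)\leq c_{13}$.
\end{proposition}
\begin{proof}
Put $u_1:=G(\alpha\psi_1)$ and $u_3:=G(\beta\psi_3)$. Testing \eqref{dual} with these values gives
\begin{equation}\label{test}
\frac1\alpha H_{c_{12}}(r,s)+\frac1\beta H_{c_{23}}(s,t)\geq r\psi_1+t\psi_3+s\Delta.
\end{equation}
If \eqref{Delta} always holds, I take the supremum over $(\psi_1,\psi_3)$ and find that the left hand side is at least $H_{c_{13}}(r,t)$. By \eqref{weights} with $k=2$, the triple is triangular.

Conversely, \eqref{test} is an equality for
$$r=\frac{\sigma(c_{12}-u_1)}{\sigma(u_1)},\qquad s=1,\qquad t=\frac{\sigma(c_{23}-u_3)}{\sigma(u_3)},$$
because $u_1$ and $u_3$ are then critical points of the concave functions to be maximized. If the triple is triangular, it follows that $r\psi_1+t\psi_3+\Delta\geq H_{c_{13}}(r,t)\geq r\psi_1+t\psi_3$.
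\end{proof}

Higher powers of the distance reduce to the quadratic one.

\begin{lemma}\label{exponent}
Suppose that every finite triple with $\sqrt{c_{13}}\leq\sqrt{c_{12}}+\sqrt{c_{23}}$ is triangular. Then, for every metric $d$ and every $k\geq2$, the function $H^{1/k}$ induced by $c=d^k$ satisfies the triangle inequality.
\end{lemma}
\begin{proof}
Let $d_{13}\leq d_{12}+d_{23}$ and put $c_{12}:=\alpha^{2-k}d_{12}^k$, $c_{23}:=\beta^{2-k}d_{23}^k$. By convexity,
$$\sqrt{c_{12}}+\sqrt{c_{23}}=\alpha\Big(\frac{d_{12}}\alpha\Big)^{k/2}+\beta\Big(\frac{d_{23}}\beta\Big)^{k/2}\geq d_{13}^{k/2}.$$
Since $F\geq0$, \eqref{primal} gives $H_{\tau c}\leq\tau H_c$ for $\tau\geq1$. Hence
$$H_{d_{13}^k}(r,t)\leq\frac1\alpha H_{c_{12}}(r,s)+\frac1\beta H_{c_{23}}(s,t)\leq\alpha^{1-k}H_{d_{12}^k}(r,s)+\beta^{1-k}H_{d_{23}^k}(s,t),$$
and \eqref{weights} concludes the proof.
\end{proof}

\section{Entropy-Transport problem}

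Let $(X,d)$ be complete and separable, let $c$ be a continuous cost, and let $F$ be regular and superlinear with $F(0)<+\infty$. For two finite nonnegative Borel measures $\mu_1,\mu_2$ on $X$, the Entropy-Transport functional is
\begin{equation}
\mathsf{ET}(\mu_1,\mu_2):=\inf_{\boldsymbol\gamma}\Big\{\sum_{i=1}^2\int_XF\Big(\frac{d\gamma_i}{d\mu_i}\Big)d\mu_i+\int_{X\times X}c\,d\boldsymbol\gamma\Big\},
\end{equation}
where $\boldsymbol\gamma$ ranges over the finite nonnegative measures on $X\times X$ with marginals $\gamma_i\ll\mu_i$. The choice $\boldsymbol\gamma=0$ shows that $\mathsf{ET}$ is finite.

Two known results connect $\mathsf{ET}$ with the cone. By \cite[Section 5]{LMS}, $\mathsf{ET}(\mu_1,\mu_2)$ is the infimum of $\int H\,d\boldsymbol\pi$ among the measures $\boldsymbol\pi$ on $\cone\times\cone$ such that $(x_i)_\sharp(r_i\boldsymbol\pi)=\mu_i$ for $i=1,2$. By \cite[Appendix A]{SS}, the $k$-th root of such an infimum is an extended metric whenever the integrand is lower semicontinuous, is $1$-homogeneous in $(r_1,r_2)$, and is the $k$-th power of a metric on $\cone$, $k\geq1$. Earlier versions of this fact appear in \cite{LMS}, \cite{CPSV}, \cite{DP}.

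In the present setting, lower semicontinuity follows from \eqref{dual} away from the vertex, and from $H_c\geq H_0$, $H_c(0,t)=H_0(0,t)$ at the vertex. Therefore, whenever the next section shows that $H^{1/k}$ is a metric on $\cone$ for such $X$ and $c$, the functional $\mathsf{ET}^{1/k}$ is a metric on the finite nonnegative measures over $X$.

\section{Triangle inequality in the Entropy-Transport case}

\subsection{Obstructions}
I begin with some limits on what can be true. The costless triangle inequality and superlinearity are not enough by themselves.

\begin{example}\label{ex:analytic}
Let $E(u):=1-e^{-\sinh u}$. Then $E''(u)=(\sinh u-\cosh^2u)e^{-\sinh u}<0$, $E'$ maps $\R$ onto $(0,+\infty)$, and $E'(0)=-E''(0)=1$. Thus $E$ corresponds to the regular, superlinear and real analytic entropy $F(s)=\sup_u\{E(u)-us\}$. For $c=0$ and $r,t>0$ the supremum in \eqref{dual} is attained where $\sinh u=\frac12\ln\frac rt$, and the envelope theorem gives
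$$H_c(r,t)=(\sqrt r-\sqrt t)^2+c\sqrt{rt}\,\sqrt{1+\tfrac14\ln^2\tfrac rt}+o(c)\qquad\text{as }c\downarrow0.$$
In particular $\sqrt{H_0}$ is the Hellinger distance. Take $X=\R$, $c=d^2$, and the points $P_r:=(\epsilon/\sqrt r,r)$ of the cone. For $r\neq t$,
$$\sqrt{H(P_r;P_t)}=|\sqrt r-\sqrt t|+\frac{\epsilon^2}2\sqrt{1+\tfrac14\ln^2\tfrac rt}\,\Big|\frac1{\sqrt r}-\frac1{\sqrt t}\Big|+o(\epsilon^2).$$
With $r=e^{-2}$, $s=1$, $t=e^2$ the triangle inequality fails for small $\epsilon$, since
$$\sqrt{H(P_r;P_t)}-\sqrt{H(P_r;P_s)}-\sqrt{H(P_s;P_t)}=\frac{\epsilon^2}2(\sqrt5-\sqrt2)(e-e^{-1})+o(\epsilon^2).$$
\end{example}

For a general entropy, changing the exponent does not help either.

\begin{example}
Let $F(s)=1-s$ on $[0,1]$, $F(s)=2(\sqrt s-1)^2$ on $[1,4]$, and $F(s)=+\infty$ for $s>4$. From \eqref{primal}, $H_0(1,x)$ equals $2(\sqrt x-1)^2$ for $1\leq x\leq4$ and $x-2$ for $x\geq4$. Thus $\kappa$ is decreasing and $\sqrt{H_0}$ is a metric. For $1\leq x\leq\frac54$ and $c\leq\frac12$ the infimum in \eqref{primal} is attained at $\theta=x$, so that $H_c(1,x)=F(x)+cx$. Take $X=\R$, $c=d^k$ with any $k\geq1$, and a small $\delta>0$. As $x\downarrow1$,
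$$H^{1/k}(0,1;2\delta,x)-H^{1/k}(\delta,1;2\delta,x)=\delta x^{1/k}+O\big((x-1)^2\big)>\delta=H^{1/k}(0,1;\delta,1).$$
Hence $H^{1/k}$ is not a metric for any $k\geq 1$.
\end{example}

The next result shows that the cost $\ell$ is extremal at small distances, and that the monotonicity of $m$ is necessary at the point $s=1$.

\begin{proposition}\label{sharp}
Let $F$ be regular, $X=\R$ and $c=L(d)$, where $L(d)=d^2+\gamma d^4+o(d^4)$ as $d\downarrow 0$. If $\sqrt H$ satisfies the triangle inequality, then $\gamma\leq\frac16$. If moreover $L=\ell$ and $F$ is of class $C^3$, then $m'(1)\geq0$.
\end{proposition}
\begin{proof}
For small $c$, formula \eqref{dual0} gives $H_c(1,1)\geq2E(c/2)$, while the choice $\theta=s=\sigma(c)$ in \eqref{primal} gives $H_c(1,s)\leq E(c)$. The triangle inequality for the points $(0,1)$, $(d,\sigma(L(d)))$, $(2d,1)$ thus implies, for small $d$,
\begin{equation}\label{doubling}
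E\big(\tfrac12L(2d)\big)\leq2E\big(L(d)\big).
\end{equation}
Since $E(u)=u-\frac12u^2+o(u^2)$, comparing the terms of order $d^4$ gives $8\gamma-2\leq2\gamma-1$.

If $F$ is of class $C^3$, then \eqref{sigma} gives $E(u)=1-e^{-u}-\frac16m'(1)u^3+o(u^3)$. For $L=\ell$ the function $1-e^{-u}$ contributes $2\sin^2d$ to both sides of \eqref{doubling}. The remaining terms of order $d^6$ give $-8m'(1)\leq-2m'(1)$.
\end{proof}

\subsection{The main theorem}
I denote by $\omega:[0,+\infty]\to[0,\frac\pi2]$ the strictly increasing function
$$\omega(c):=\arccos e^{-c/2},$$
so that $\omega(\ell(d))=d\wedge\frac\pi2$.

\begin{theorem}\label{main}
Let $F$ be a regular entropy such that $sF''(s)$ is increasing. The following are equivalent:
\begin{itemize}
\item[(i)] $\sqrt{H_0}$ is a metric on $[0,+\infty)$;
\item[(ii)] for every metric space $(X,d)$, the cost $c=\ell(d)$ makes $\sqrt H$ a metric on $\cone$;
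\item[(iii)] for every metric space $(X,d)$, the cost $c=d^2$ makes $\sqrt H$ a metric on $\cone$.
\end{itemize}
When these hold, the cost $c=d^k$ makes $H^{1/k}$ a metric on $\cone$ for every $k\geq2$.
\end{theorem}
\begin{proof}
Each of (ii) and (iii) gives (i) when $X$ is a point. From now on I assume (i). By Lemmas \ref{comparison} and \ref{basic}, only the triangle inequality has to be checked.

\medskip
\noindent\textbf{Step 1.} \textit{Reduction to the dual variables.}

It suffices to prove that $(c_{12},c_{23},c_{13})$ is triangular whenever
\begin{equation}\label{angles}
\omega(c_{13})\leq\omega(c_{12})+\omega(c_{23}).
\end{equation}
This gives (ii) at once. Moreover $\ell(x)/x^2=\int_0^12x^{-1}\tan(\tau x)\,d\tau$ is increasing on $(0,\frac\pi2)$, so $\omega(d^2)/d$ is decreasing and $d\mapsto\omega(d^2)$ is increasing and subadditive. Hence $\sqrt{c_{13}}\leq\sqrt{c_{12}}+\sqrt{c_{23}}$ implies \eqref{angles}, and (iii) and the last assertion follow from Lemma \ref{exponent}.

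Suppose then that a triple satisfies \eqref{angles} and is not triangular. By Proposition \ref{criterion} there are $\alpha,\beta$ and $\psi_1,\psi_3\in K$ with $G(\psi_1)+G(\psi_3)\leq c_{13}$ and $\Delta<0$. By symmetry I can assume that the second summand of $\Delta$ is negative, and I write it as $-\psi$, with $\psi>0$. Then $c_{23}$ is finite and
\begin{equation}\label{setup}
c_{23}=G(-\beta\psi)+G(\beta\psi_3),\qquad E\big(c_{12}-G(\alpha\psi_1)\big)<\alpha\psi.
\end{equation}

\medskip
\noindent\textbf{Step 2.} \textit{The costless configuration with the same $\psi$.}

Put $v:=-G(-\beta\psi)>0$ and $\bar\psi_3:=E(v)/\beta$. Since $c_{23}\geq0$, one has $v\leq G(\beta\psi_3)$, and so $0<\bar\psi_3\leq\psi_3$. The second inequality in Lemma \ref{comparison}(iii) reads $\sigma(v)\psi\leq\bar\psi_3$. The first one then gives
\begin{equation}\label{super}
E(w+v)\leq\beta\bar\psi_3+\alpha\psi\,\sigma(v)\leq\bar\psi_3\qquad\text{for every }w\geq0\text{ with }E(w)\leq\alpha\psi.
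\end{equation}
If $\alpha\psi\geq F(0)$, letting $w\to+\infty$ would give $F(0)\leq\bar\psi_3\leq\psi_3$, which is false. Thus $\alpha\psi\in K$, and I can define
$$u:=G(\alpha\psi)>0,\qquad\bar\psi_1:=\frac{E(-u)}\alpha,\qquad c':=G(\alpha\psi_1)+u.$$
By \eqref{setup}, $c'>c_{12}\geq0$, and hence $\psi_1>\bar\psi_1$. By \eqref{super} with $w=u$,
\begin{equation}\label{uv}
\Phi(\bar\psi_3)\leq e^{-u-v}.
\end{equation}
I also claim that $G(\bar\psi_1)+G(\bar\psi_3)\geq0$, that is,
\begin{equation}\label{zero}
\Phi(\bar\psi_1)\Phi(\bar\psi_3)\leq1.
\end{equation}
Indeed, for the triple $(0,0,0)$ and the pair $(\bar\psi_1,\bar\psi_3)$, the quantity \eqref{Delta} equals $E(u)/\alpha+E(-v)/\beta=0$, and it becomes negative if $\bar\psi_3$ is increased. If the claim were false, a small increase would preserve $G(\bar\psi_1)+G(\bar\psi_3)\leq0$. By Proposition \ref{criterion} the triple $(0,0,0)$ would not be triangular, against (i).

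In the next two steps I use the positive weights
$$A:=1-\beta e^{-u},\qquad B:=\beta e^{-u},\qquad A+B=1.$$

\medskip
\noindent\textbf{Step 3.} \textit{Estimate of $\Phi(\psi_1)$.}

The function $Q(x):=(\Phi(\alpha x)-\beta)/\Phi(x)$ is increasing on $K$. To see this, use \eqref{SPhi} and then Lemma \ref{comparison}(i):
$$\frac{S(x)\Phi(x)}{\Phi(\alpha x)}\,Q'(x)=1-\frac\beta{\Phi(\alpha x)}-\frac{\alpha S(x)}{S(\alpha x)}\geq1-\frac{\beta S(0)+\alpha S(x)}{S(\alpha x)}\geq0.$$
Since $\Phi(\alpha\bar\psi_1)=e^u$ and $\Phi(\alpha\psi_1)=e^{u-c'}$, the inequality $Q(\bar\psi_1)\leq Q(\psi_1)$ becomes
\begin{equation}\label{side1}
\frac{\Phi(\psi_1)}{\Phi(\bar\psi_1)}\leq\frac{e^{u-c'}-\beta}{e^u-\beta}=1-\frac{1-e^{-c'}}A.
\end{equation}

\medskip
\noindent\textbf{Step 4.} \textit{Estimate of $\Phi(\psi_3)$.}

By Lemma \ref{comparison}(ii), $-\Phi'(x)\geq-\Phi'(\beta x)$ on $[\bar\psi_3,\psi_3]$. Integrating and recalling \eqref{setup}, I obtain
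$$\Phi(\bar\psi_3)-\Phi(\psi_3)\geq\frac{\Phi(\beta\bar\psi_3)-\Phi(\beta\psi_3)}\beta=\frac{e^{-v}}\beta\big(1-e^{-c_{23}}\big).$$
Dividing by $\Phi(\bar\psi_3)$ and using \eqref{uv} gives
\begin{equation}\label{side2}
\frac{\Phi(\psi_3)}{\Phi(\bar\psi_3)}\leq1-\frac{1-e^{-c_{23}}}B.
\end{equation}

\medskip
\noindent\textbf{Step 5.} \textit{Addition of the angles.}

Put $\omega_1:=\omega(c')$, $\omega_2:=\omega(c_{23})$ and
$$\xi_i:=\cos\omega_i,\qquad\eta_1:=\sqrt{B/A}\,\sin\omega_1,\qquad\eta_2:=\sqrt{A/B}\,\sin\omega_2.$$
Since $A+B=1$, the right hand sides of \eqref{side1} and \eqref{side2} are $\xi_1^2-\eta_1^2$ and $\xi_2^2-\eta_2^2$. They are positive, so $\xi_i>\eta_i\geq0$ and $\cos(\omega_1+\omega_2)=\xi_1\xi_2-\eta_1\eta_2>0$. In particular $\omega_1+\omega_2<\frac\pi2$. Combining \eqref{zero}, \eqref{side1} and \eqref{side2},
$$e^{-c_{13}}\leq\Phi(\psi_1)\Phi(\psi_3)\leq(\xi_1^2-\eta_1^2)(\xi_2^2-\eta_2^2)=(\xi_1\xi_2-\eta_1\eta_2)^2-(\xi_1\eta_2-\xi_2\eta_1)^2\leq\cos^2(\omega_1+\omega_2).$$
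Therefore $\omega(c_{13})\geq\omega(c')+\omega(c_{23})>\omega(c_{12})+\omega(c_{23})$, which contradicts \eqref{angles}.
\end{proof}

\subsection{Characterization of the entropies and of the costs}
When all the recentrings \eqref{recentring} are considered together, no monotonicity has to be assumed in advance.

\begin{theorem}\label{char}
Let $F$ be a regular entropy of class $C^4$. The following are equivalent:
\begin{itemize}
\item[(i)] $F$ is superlinear and $\Sigma_F$ is decreasing;
\item[(ii)] for every $\lambda>0$ and every metric space $(X,d)$, the entropy $F_\lambda$ and the cost $\ell(d)$ make $\sqrt H$ a metric on $\cone$;
\item[(iii)] the same holds with the cost $d^2$;
\item[(iv)] for every $\lambda>0$ there is a cost, on some set with at least two points, that together with $F_\lambda$ makes $\sqrt H$ a metric on $\cone$.
\end{itemize}
\end{theorem}
\begin{proof}
If $F$ satisfies (i), so does every $F_\lambda$, by \eqref{covariance}. Lemma \ref{schwarz}(ii) and Theorem \ref{costless}(i) then allow me to apply Theorem \ref{main} to $F_\lambda$, which gives (ii) and (iii). Each of these implies (iv).

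Assume (iv). By Lemma \ref{basic}(ii) and \eqref{covariance}, for every $\lambda\geq1$
$$F'_\infty-F'(\lambda)\geq F'(\lambda)-F'_0\geq-F'_0>0.$$
If $F'_\infty$ were finite, the left hand side would tend to $0$ as $\lambda\to+\infty$. So $F$ and all the $F_\lambda$ are superlinear. Restricting $H$ to a single ray of the cone and applying Theorem \ref{costless}(ii), I get
$$0\geq\Sigma_{F_\lambda}'(1)=\lambda\,m(\lambda)^2\,\Sigma_F'(\lambda)$$
for every $\lambda>0$. This proves (i).
\end{proof}

Theorem \ref{char} applies to all the examples of Section III. For the power like entropies one obtains the following picture.

\begin{corollary}\label{power}
Let $F=U_p$ and let $c$ be a cost on a set $X$ with at least two points.
\begin{itemize}
\item[(i)] If $p<1$, then $H$ is not well defined on $\cone$.
\item[(ii)] $\sqrt H$ is a metric on $\cone$ for every $p\geq1$ if and only if it is a metric for $p=1$, and this happens if and only if $\arccos e^{-c/2}$ is a metric on $X$.
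\item[(iii)] Let $p\geq1$, $a>0$, and let $c$ be finite. Then $H^a$ is a metric on $\cone$ for all the costs $\tau c$, $\tau>0$, if and only if $a\leq\frac12$ and $c^a$ is a metric on $X$.
\end{itemize}
In particular, given $k,a>0$, the cost $c=d^k$ makes $H^a$ a metric on the cone over every metric space $(X,d)$ if and only if
$$p\geq1\qquad\text{and}\qquad a\leq\min\Big\{\frac12,\frac1k\Big\}.$$
\end{corollary}
\begin{proof}
For $p<1$ one has $F'_0=-\infty$ and $F'_\infty=\frac1{1-p}$, so (i) follows from Lemma \ref{basic}(ii). For $p\geq1$, Theorem \ref{main} applies by Example \ref{ex:power}.

If $d:=\omega\circ c$ is a metric, then $c=\ell(d)$, and $\sqrt H$ is a metric for every $p\geq1$. Conversely, suppose that $p=1$ and that three points of $X$ satisfy $\omega_{13}>\omega_{12}+\omega_{23}$, where $\omega_{ij}:=\omega(c(x_i,x_j))$. In the Euclidean plane take two unit vectors forming the angle $\omega_{12}+\omega_{23}<\frac\pi2$. On the segment joining them take the point that splits this angle into $\omega_{12}$ and $\omega_{23}$, and call $\sqrt s$ its norm. Since $H_c(r,t)=r+t-2\sqrt{rt}\cos\omega(c)$,
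$$\sqrt{H(x_1,1;x_2,s)}+\sqrt{H(x_2,s;x_3,1)}=2\sin\frac{\omega_{12}+\omega_{23}}2<2\sin\frac{\omega_{13}}2=\sqrt{H(x_1,1;x_3,1)}.$$
This proves (ii).

In (iii), sufficiency is the last assertion of Theorem \ref{main}, with $k=1/a$ and the metric $(\tau c)^a$. For necessity, $H_{\tau c}(1,1)=2E(\tau c/2)\sim\tau c$ as $\tau\downarrow0$, so $c^a$ must satisfy the triangle inequality. Moreover $H_0(1,1+\epsilon)\sim\epsilon^2/4$ as $\epsilon\downarrow0$, so the masses $1$, $1+\epsilon$, $1+2\epsilon$ on a single ray give $4^a\leq2$.

The last statement follows from (i) and (iii), because $\tau d^k=(\tau^{1/k}d)^k$, and $d^{ka}$ is a metric for every metric $d$ exactly when $ka\leq1$.
\end{proof}

For $p>1$, minimizing in \eqref{primal} gives $H_c=\frac2p\big[\media_1-\media_{1-p}\,(1-(p-1)\frac c2)_+^{p/(p-1)}\big]$, as in \cite{DP}. With $c=\ell(d)$ this is the function \eqref{explicit}.

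\end{document}
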